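\documentclass[12pt]{article}
\usepackage{amsthm, amssymb}
\usepackage[fleqn]{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\title{A subexponential bound for Cereceda's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cereceda conjectured that if $G$ is a $d$-degenerate graph with $n$ vertices and $k\ge d+2$,
then the reconfiguration graph $R_k(G)$ of the $k$-colorings of $G$ has diameter $O(n^2)$.
Bousquet and Heinrich proved the bound $(Cn)^{d+1}$, but the known bounds that hold for all $d$ at once are exponential in $n$.
We show that the diameter is at most $2n\,e^{\pi\sqrt{2n}}$, whatever the values of $d$ and $k\ge d+2$.
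The same bound holds for colorings from arbitrary lists of size $d+2$, where only exponential bounds were known even for $d=2$.
\end{abstract}

\section{Introduction and result}

All graphs in this paper are finite and simple, and all colorings are proper.
To \emph{recolor} a vertex is to change its color, and no other, in such a way that the coloring stays proper.
For a graph $G$ and a positive integer $k$, the \emph{reconfiguration graph} $R_k(G)$ has one vertex for each coloring of $G$ with colors from $\{1,\dots,k\}$,
and one edge for each pair of colorings related by a single recoloring.
Its diameter thus measures how many recolorings may be needed to turn one $k$-coloring into another.

The graph $R_k(G)$ is the state space of the Glauber dynamics for colorings, and its diameter limits how fast this Markov chain can mix.
It is also one of the basic examples in combinatorial reconfiguration; see the survey of van den Heuvel~\cite{heuvel}.

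We call a graph \emph{$d$-degenerate} if its vertices can be ordered so that each of them has at most $d$ earlier neighbors.
For such a graph $G$ with $n$ vertices, $R_k(G)$ is connected as soon as $k\ge d+2$~\cite{dyer,chj}.
The inductive proof of this fact may double the number of recolorings with each new vertex, and it bounds the diameter by $2^n$.
Cereceda~\cite{cereceda} proposed that far fewer recolorings suffice.

\begin{conjecture}\label{conj}
If $G$ is a $d$-degenerate graph with $n$ vertices and $k\ge d+2$, then the diameter of $R_k(G)$ is $O(n^2)$.
\end{conjecture}

A quadratic number of recolorings is sometimes necessary~\cite{bjlpp}.
The conjecture can be read in two ways, according to whether the implied constant may depend on $d$.
Bousquet and Heinrich~\cite{bh} state both versions, and call the one with an absolute constant the \emph{stronger conjecture}.
The stronger conjecture holds for chordal graphs~\cite{bjlpp}, and when the degeneracy is replaced by the treewidth~\cite{bb}.
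In general, even the weaker version is open for every $d\ge 2$; see~\cite{cwy} for a recent account.
The main general result is the following.

\begin{theorem}[{Bousquet and Heinrich~\cite[Theorem~1]{bh}}]\label{thm:bh}
There is an absolute constant $C$ such that for every $d$-degenerate graph $G$ with $n$ vertices, the diameter of $R_k(G)$ is at most $(Cn)^{d+1}$ if $k\ge d+2$,
and at most $Cn^2$ if $k\ge \frac32(d+1)$.
\end{theorem}

More is known when there are many colors or few edges.
The diameter is linear for $k\ge 2d+2$~\cite{bp}, and it is at most $n$ times a power of $\log n$ when the maximum average degree is bounded and stays away from $k-1$~\cite{feghali,zl}.
For planar graphs, Eiben and Feghali~\cite{ef} were the first to obtain a subexponential bound with seven colors, namely $2^{O(\sqrt n)}$,
and Dvo\v{r}\'ak and Feghali~\cite{df} obtained the bound $8n$ with ten colors.

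For $k=d+2$, however, the bound of Theorem~\ref{thm:bh} is no better than $2^n$ once $d$ exceeds $n/\log_2 n$.
To our knowledge, the following very weak form of the stronger conjecture has therefore remained open.

\begin{problem}\label{pbm}
Is there a bound of the form $2^{o(n)}$, not depending on $d$, on the diameter of $R_{d+2}(G)$ for all $d$-degenerate graphs $G$ with $n$ vertices?
\end{problem}

We answer this question in the affirmative.

\begin{theorem}\label{thm:main}
Let $G$ be a $d$-degenerate graph with $n$ vertices, where $d\ge 1$.
For every $k\ge d+2$, the diameter of $R_k(G)$ is at most $2n\,e^{\pi\sqrt{2n}}$.
Furthermore, if $n\ge d^2$, then the diameter of $R_{d+2}(G)$ is at most $2n\,(45n/d^2)^d$.
\end{theorem}

The first bound also holds when each vertex has its own list of $d+2$ colors.
Here it is new even for fixed $d$: the list version of Theorem~\ref{thm:bh} in~\cite{bh} has the total number of colors in the exponent, and this number may be linear in $n$.
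In Section~\ref{sec:lists}, we show that the list problem cannot be avoided, since a polynomial bound in Problem~\ref{pbm} would imply a polynomial bound for arbitrary lists.

Theorem~\ref{thm:main} falls well short of Conjecture~\ref{conj}.
It does not give a polynomial bound independent of $d$, and for fixed $d$ it improves Theorem~\ref{thm:bh} only by a factor of $d^{2d}$, up to terms exponential in $d$.
The two bounds of Theorem~\ref{thm:main} meet when $d$ is of order $\sqrt n$, and any improvement of the exponent $\sqrt n$ has to deal with this range.

\section{Outline of the proof}\label{sec:outline}

We work with lists throughout. Let $G$ be a graph whose vertices are linearly ordered.
The \emph{parents} of a vertex $v$ are its earlier neighbors, and $p_G(v)$ denotes their number. Induced subgraphs inherit the order.
An \emph{instance} is a pair $(G,L)$, where $L$ assigns to each vertex $v$ a finite set of colors such that
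\[
|L(v)|\ge p_G(v)+2 .
\]
A \emph{palette} for $(G,L)$ is any finite set of colors containing all the lists.
An \emph{$L$-coloring} is a coloring that gives each vertex $v$ a color from $L(v)$.
A \emph{recoloring sequence} of the instance is a sequence of $L$-colorings in which consecutive terms differ on one vertex.
We prove the following stronger form of our result.

\begin{theorem}\label{thm:list}
Let $(G,L)$ be an instance with $n\ge 1$ vertices, and let $\alpha$ and $\beta$ be $L$-colorings.
There is a recoloring sequence from $\alpha$ to $\beta$ that recolors each vertex at most $2e^{\pi\sqrt{2n}}$ times.
If the instance has a palette of $d+2$ colors, where $d\ge 1$ and $n\ge d^2$, then there is also one that recolors each vertex at most $2(45n/d^2)^d$ times.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order the vertices of $G$ so that each has at most $d$ parents, and let $L(v)=\{1,\dots,k\}$ for every $v$.
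Since $k\ge d+2$, this is an instance, and its recoloring sequences are the walks in $R_k(G)$.
Both bounds follow from Theorem~\ref{thm:list} by summing over the $n$ vertices.
\end{proof}

It remains to prove Theorem~\ref{thm:list}. We use induction on the size of the palette, and we need three simple tools.
A coloring \emph{avoids} a color $c$ if no vertex has color $c$.

\begin{observation}\label{obs:avoid}
For every instance $(G,L)$ and every color $c$, some $L$-coloring avoids $c$.
\end{observation}
\begin{proof}
Color the vertices in order. At a vertex $v$, the color $c$ and the colors of the parents rule out at most $p_G(v)+1<|L(v)|$ colors.
\end{proof}

The second tool allows us to keep an initial segment of the order fixed.

\begin{lemma}\label{lem:fix}
Let $(G,L)$ be an instance, let $\alpha$ be an $L$-coloring, and let $X$ be an initial segment of $V(G)$.
For $v\notin X$, let $L'(v)=L(v)\setminus\alpha(N_G(v)\cap X)$. Then $(G-X,L')$ is an instance.
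Moreover, a coloring of $G-X$ is an $L'$-coloring if and only if it forms an $L$-coloring of $G$ together with the restriction of $\alpha$ to $X$.
\end{lemma}
\begin{proof}
All neighbors of $v$ in $X$ are parents of $v$. Hence $v$ loses at least as many parents as colors.
The second claim is immediate from the definition of $L'$.
\end{proof}

The third tool removes a color from the palette.
Given an instance $(G,L)$ and a color $c$, we define a set $K$ by going through the vertices in order, and putting $v$ into $K$ if $c\in L(v)$ and no parent of $v$ is in $K$.
We call $K$ the \emph{kernel} of $c$. It is an independent set, and it depends only on the instance and on $c$.
Let $L-c$ denote the lists obtained from $L$ by deleting $c$.
We say that $c$ is \emph{full} in an $L$-coloring if the set of vertices of color $c$ is exactly $K$.

\begin{lemma}\label{lem:kernel}
Let $K$ be the kernel of a color $c$ in an instance $(G,L)$.
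\begin{itemize}
\item[(a)] From an $L$-coloring that avoids $c$, we reach one in which $c$ is full by recoloring each vertex of $K$ once.
\item[(b)] The pair $(G-K,L-c)$ is an instance. Its colorings are exactly the restrictions to $G-K$ of the $L$-colorings in which $c$ is full.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), give the color $c$ to the vertices of $K$ one at a time. This is allowed, since $K$ is independent, $c$ belongs to the lists of its vertices, and no other vertex has color $c$.

For (b), consider a vertex $v\notin K$. If $c\notin L(v)$, then its list does not change.
If $c\in L(v)$, then $v$ has a parent in $K$, and so it loses one color and at least one parent. Hence $(G-K,L-c)$ is an instance.
Finally, any $(L-c)$-coloring of $G-K$ extends to an $L$-coloring of $G$ by giving the color $c$ to $K$, and the converse is clear.
\end{proof}

In particular, as long as $c$ is full, every recoloring sequence of $(G-K,L-c)$ can be carried out in $G$.

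Let us explain which parts of the argument are new.
The use of lists, the notion of a full color, and the idea of making a color full on longer and longer final segments of the order are due to Bousquet and Heinrich~\cite{bh};
a closely related scheme appears in~\cite{feghali}.
With one spare color, their recursion advances by one vertex at a time, and it calls itself several times on what may be the whole graph.
The second feature alone costs a factor exponential in the number $k$ of colors.
We make two changes. First, we advance by about $k/2$ vertices at a time, using a color that is missing from them.
Second, we choose the last of these colors to suit both $\alpha$ and $\beta$.
As a result, just one recursive call involves all the vertices, and each of the others loses a positive multiple of about $k/2$ vertices.
The branches of the recursion then correspond to partitions of integers smaller than $n$, and this is the source of the bound $e^{O(\sqrt n)}$.
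The analysis was suggested by the subexponential pivot rules for linear programming~\cite{kalai,msw},
and the final estimate is the classical elementary one for partition functions, going back to Hardy and Ramanujan~\cite{hr}.

\section{Structure of the recoloring sequence}\label{sec:structure}

For $k\ge 2$ and $n\ge 1$, let $f(k,n)$ be the least integer $f\ge 2$ with the following property:
in every instance with at most $n$ vertices and a palette of $k$ colors, any two colorings are joined by a recoloring sequence that recolors each vertex at most $f$ times.
If there is no such integer, we set $f(k,n)=\infty$. Note that $f(k,n)$ is non-decreasing in $n$.

\begin{observation}\label{obs:base}
For every $n\ge1$, we have $f(2,n)=2$.
\end{observation}
\begin{proof}
With a palette of two colors, no vertex has a parent. The graph has no edges, and each vertex can be recolored directly to its target color.
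\end{proof}

For $k\ge 3$, let
\[
w_k=\left\lfloor\frac{k-1}{2}\right\rfloor\ge 1
\qquad\text{and}\qquad
S(k,n)=\sum_{\substack{i\ge 1\\ iw_k<n}} f(k-1,\,n-iw_k).
\]
The next lemma is the main step of the proof.

\begin{lemma}\label{lem:sweep}
Let $(G,L)$ be an instance with $n\ge1$ vertices and a palette $C$ of $k\ge 3$ colors. Let $\alpha$ be an $L$-coloring,
let $c\in C$ be a color that $\alpha$ does not use on the first $\min(w_k,n)$ vertices, and let $K$ be the kernel of $c$.
Then there is a recoloring sequence from $\alpha$ to a coloring in which $c$ is full,
which recolors each vertex of $K$ at most $S(k,n)+1$ times and each other vertex at most $S(k,n)$ times.
\end{lemma}

\begin{proof}
Write $w=w_k$. Split $V(G)$ into consecutive blocks $B_0,B_1,\dots,B_m$, where $B_0$ comes first,
the blocks $B_0,\dots,B_{m-1}$ have $w$ vertices each, and $1\le |B_m|\le w$.
Let $c_0=c$, and for $i=1,\dots,m$ choose
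\[
c_i\in C\setminus\bigl(\alpha(B_i)\cup\{c_{i-1}\}\bigr).
\]
This is possible since $w+1<k$. Thus for $0\le i\le m$, the coloring $\alpha$ does not use $c_i$ on $B_i$.

Let $(G_i,L_i)$ be the instance that Lemma~\ref{lem:fix} gives for $\alpha$ and the initial segment $X_i=B_0\cup\dots\cup B_{i-1}$.
It has $n-iw$ vertices and palette $C$, and $(G_0,L_0)=(G,L)$. Let $K_i$ be the kernel of $c_i$ in $(G_i,L_i)$.
We say that an $L$-coloring of $G$ is \emph{$i$-clear} if it agrees with $\alpha$ on $X_i$ and does not use $c_i$ on $G_i$.
Since $V(G_m)=B_m$, the coloring $\alpha$ is $m$-clear.

Suppose that the current coloring is $i$-clear for some $i\ge 1$.
By Lemma~\ref{lem:fix}, its restriction to $G_i$ is an $L_i$-coloring, and every recoloring sequence of $(G_i,L_i)$ can be carried out in $G$.
We perform the following two steps.
\begin{itemize}
\item[(1)] Recolor the vertices of $K_i$ to $c_i$. By Lemma~\ref{lem:kernel}(a), this makes $c_i$ full in $(G_i,L_i)$.
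\item[(2)] By Lemma~\ref{lem:kernel}(b), the pair $(G_i-K_i,L_i-c_i)$ is an instance with the palette $C\setminus\{c_i\}$, and the current coloring restricts to one of its colorings.
By Observation~\ref{obs:avoid}, this instance also has a coloring that avoids $c_{i-1}$.
Recolor $G_i-K_i$ to such a coloring, using at most $f(k-1,n-iw)$ recolorings of each vertex.
\end{itemize}
We claim that the resulting coloring is $(i-1)$-clear. No vertex of $X_i=X_{i-1}\cup B_{i-1}$ has been recolored.
Hence the coloring agrees with $\alpha$ on $X_{i-1}$, and it does not use $c_{i-1}$ on $B_{i-1}$.
The vertices of $K_i$ have the color $c_i\neq c_{i-1}$, and $G_i-K_i$ avoids $c_{i-1}$ by step (2). This proves the claim.

Steps (1) and (2) recolor disjoint sets of vertices. Together, they therefore recolor each vertex at most $f(k-1,n-iw)$ times.
Performing them for $i=m,m-1,\dots,1$, we reach a $0$-clear coloring after at most $S(k,n)$ recolorings of each vertex.
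This coloring avoids $c$, and Lemma~\ref{lem:kernel}(a) finishes the proof.
\end{proof}

Since $w_k$ is less than half of the number of colors, the same color $c$ can be used for two given colorings.

\begin{lemma}\label{lem:rec}
For all $k\ge 3$ and $n\ge 1$, we have $f(k,n)\le f(k-1,n)+2S(k,n)$.
\end{lemma}

\begin{proof}
The right-hand side is at least $2$ and is non-decreasing in $n$. It thus suffices to consider an instance $(G,L)$ with exactly $n$ vertices and a palette $C$ of $k$ colors.
Let $\alpha$ and $\beta$ be $L$-colorings. On the first $\min(w_k,n)$ vertices, they use at most $2w_k\le k-1$ colors in total,
and so some color $c\in C$ is used there by neither of them. Let $K$ be the kernel of $c$.

By Lemma~\ref{lem:sweep}, we can recolor $\alpha$ and $\beta$ to colorings $\alpha'$ and $\beta'$ in which $c$ is full.
In both $\alpha'$ and $\beta'$, the vertices of color $c$ are exactly those of $K$.
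By Lemma~\ref{lem:kernel}(b), we can recolor $\alpha'$ to $\beta'$ within the instance $(G-K,L-c)$, which has a palette of $k-1$ colors.
This recolors each vertex outside $K$ at most $f(k-1,n)$ times, and it leaves $K$ unchanged.

Now go from $\alpha$ to $\alpha'$, then to $\beta'$, and then to $\beta$ by reversing the sequence from $\beta$ to $\beta'$.
A vertex outside $K$ is recolored at most $f(k-1,n)+2S(k,n)$ times.
A vertex of $K$ is recolored at most $2+2S(k,n)$ times, which is no larger since $f(k-1,n)\ge 2$.
\end{proof}

\section{Counting phase}\label{sec:counting}

We solve the recurrence of Lemma~\ref{lem:rec} with a generating function. For $k\ge 2$ and a real number $t>0$, let
\[
P_k(t)=\prod_{j=3}^{k}\frac{1+e^{-tw_j}}{1-e^{-tw_j}},
\]
so that $P_2(t)=1$.

\begin{lemma}\label{lem:gen}
For all $k\ge 2$, $n\ge 1$ and $t>0$, we have $f(k,n)\le 2e^{tn}P_k(t)$.
\end{lemma}

\begin{proof}
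We use induction on $k$. The case $k=2$ follows from Observation~\ref{obs:base}.
For $k\ge 3$, let $y=e^{-tw_k}$. By the induction hypothesis, $f(k-1,n-iw_k)\le 2e^{tn}P_{k-1}(t)\,y^i$ whenever $0\le iw_k<n$.
Lemma~\ref{lem:rec} now gives
\[
f(k,n)\le 2e^{tn}P_{k-1}(t)\Bigl(1+2\sum_{i\ge 1}y^i\Bigr)=2e^{tn}P_{k-1}(t)\,\frac{1+y}{1-y}=2e^{tn}P_k(t).\qedhere
\]
\end{proof}

The key point is that the product can be bounded independently of $k$.

\begin{lemma}\label{lem:prod}
For all $k\ge 2$ and $t>0$, we have $\ln P_k(t)\le \pi^2/(2t)$.
\end{lemma}

\begin{proof}
Each positive integer $w$ equals $w_j$ for exactly two values of $j$, namely $2w+1$ and $2w+2$, and all factors of the product exceed $1$.
For $0<y<1$, we have $\ln\frac{1+y}{1-y}=2\sum_{r\text{ odd}}y^r/r$, where $r$ ranges over the odd positive integers.
Since $e^z-1\ge z$ for all $z$, it follows that
\begin{align*}
\ln P_k(t)&\le 2\sum_{w\ge 1}\ln\frac{1+e^{-tw}}{1-e^{-tw}}
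=4\sum_{r\text{ odd}}\frac1r\sum_{w\ge 1}e^{-twr}\\
&=4\sum_{r\text{ odd}}\frac{1}{r(e^{tr}-1)}
\le\frac4t\sum_{r\text{ odd}}\frac1{r^2}=\frac{\pi^2}{2t}.\qedhere
\end{align*}
\end{proof}

We can now choose $t$.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $k\ge 2$ be the size of a palette for $(G,L)$. Lemmas~\ref{lem:gen} and~\ref{lem:prod} with $t=\pi/\sqrt{2n}$ give
\[
f(k,n)\le 2\exp\Bigl(tn+\frac{\pi^2}{2t}\Bigr)=2e^{\pi\sqrt{2n}},
\]
which is the first claim.

For the second claim, let $k=d+2$ and $t=d/n$. For $3\le j\le d+2$, we have $(j-2)/2\le w_j\le d$, and in particular $dw_j\le d^2\le n$. Hence
\[
\frac{1+e^{-tw_j}}{1-e^{-tw_j}}=1+\frac{2}{e^{tw_j}-1}\le 1+\frac{2n}{dw_j}\le\frac{3n}{dw_j}\le\frac{6n}{d(j-2)} .
\]
By Lemma~\ref{lem:gen} and the inequality $d!\ge (d/e)^d$, we conclude that
\[
f(d+2,n)\le 2e^{d}\,\frac{(6n/d)^d}{d!}\le 2\Bigl(\frac{6e^2n}{d^2}\Bigr)^d\le 2\Bigl(\frac{45n}{d^2}\Bigr)^d.\qedhere
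\]
\end{proof}

\section{From colorings to lists}\label{sec:lists}

We end by showing that any bound for ordinary colorings that does not depend on $d$ carries over to lists, with a polynomial change in the number of vertices.

\begin{proposition}\label{prop:lists}
Let $q$ be a non-decreasing function such that for all $d$ and $N$, every $d$-degenerate graph $H$ with $N$ vertices has $R_{d+2}(H)$ of diameter at most $q(N)$.
Then in every instance with $n\ge 1$ vertices, any two colorings are joined by a recoloring sequence of length at most $2k(q(N)+n)$, where $k=n(n+1)$ and $N=(k+1)(kn+1)$.
\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta$ be the two colorings. Shrink each list $L(v)$ to $p_G(v)+2\le n+1$ colors, keeping $\alpha(v)$ and $\beta(v)$.
The resulting instance has a palette of at most $k$ colors.
We show by induction on $h$, for $2\le h\le k$, that $2h(q(N)+n)$ recolorings suffice in any instance $(G,L)$ with at most $n$ vertices and a palette $C$ of $h$ colors.
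For $h=2$ there are no edges and $n$ recolorings suffice. Suppose that $h\ge 3$, and fix a color $c\in C$.

We claim that every $L$-coloring $\varphi$ can be recolored to one avoiding $c$ in at most $q(N)$ steps.
Let $C'=C\cup\{0\}$, where $0$ is a new color. We construct a graph $H$, colored from $C'$.
Start with pairwise non-adjacent vertices $r_a$ for $a\in C'$, and give $r_a$ the color $a$.
For each ordered pair $(a,b)$ of distinct colors of $C'$, choose a permutation $\sigma_{ab}$ of $C'$ with $\sigma_{ab}(0)=a$ and $\sigma_{ab}(c)=b$.
Add a copy $G_{ab}$ of $G$, colored by $\sigma_{ab}\circ\varphi$, and join the copy of each vertex $v$ to all vertices $r_e$ with $e\in C'\setminus\sigma_{ab}(L(v))$.
The coloring of $H$ is proper, and $H$ has at most $N$ vertices.
If we place the vertices $r_a$ first in the order, then a copy of $v$ has $p_G(v)+h+1-|L(v)|\le h-1$ parents. Thus $H$ is $(h-1)$-degenerate.

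As $|C'|=h+1$, at most $q(N)$ recolorings lead from this coloring of $H$ to the one obtained from it by a cyclic permutation of $C'$.
Consider the first step that recolors one of the vertices $r_a$, say from $a$ to $b$.
Before this step, the copy of each vertex $v$ in $G_{ab}$ only receives colors from $\sigma_{ab}(L(v))$.
All vertices of $G_{ab}$ are adjacent to $r_a$, since no list contains $0$, and so none of them has color $b$ when this step is taken.
Restricting the earlier steps to $G_{ab}$ and applying $\sigma_{ab}^{-1}$ proves the claim.

By the claim and Lemma~\ref{lem:kernel}(a), any two $L$-colorings can be recolored to colorings in which $c$ is full, using at most $q(N)+n$ steps for each.
By Lemma~\ref{lem:kernel}(b) and the induction hypothesis, these two colorings are joined by at most $2(h-1)(q(N)+n)$ further steps.
\end{proof}

In particular, a superpolynomial lower bound for $2$-degenerate graphs with lists of size four would refute the stronger conjecture.

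\end{document}
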